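\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bbm,cite}
\usepackage{algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\underline{\mathbf{y}}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\MMSE}{\mathsf{MMSE}}
\newcommand{\est}{\mathsf{est}}
\newcommand{\QA}{Q_{\mathsf{AD}}}
\newcommand{\QD}{Q_{\mathsf{DC}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
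\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Game of Coding: Beyond Threshold Acceptance Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the game of coding, a data collector (DC) commits to a rule for accepting noisy reports of a value in $[-M,M]$. An adversary, who gains both from acceptance and from estimation error, then chooses the noise of the nodes it controls. The equilibrium is known when the rule is a threshold on the distance between the reports. In this paper, the DC may use any region that accepts all mutually consistent reports. For two nodes and $M\to\infty$, we bound the value of this game from both sides by an explicit family of trade-off curves, for arbitrary continuous monotone utilities. When the honest noise is unimodal, the bounds agree for generic utilities. For a class of utilities containing all three numerical examples of the original paper, the equilibrium accepts with probability tending to one, holds the adversary to its minimax utility, and does not depend on the utility of the DC. For any number of nodes without an honest majority, we give one rule that achieves acceptance probability tending to one against every rational adversary, with mean square error at most $4\Delta^2$, where $\Delta$ bounds the honest noise. For two nodes this constant is optimal. Finally, we show that an announced reduction of general regions to random thresholds is false, even for uniform noise and for regions that depend only on the distance between the reports.
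\end{abstract}

\section{Introduction}
A repetition code corrects adversarial errors only if most copies are honest. Akbari Nodehi, Cadambe, and Maddah-Ali \cite{GoC} observed that this requirement can be relaxed when the adversary is rewarded for accepted reports, as in decentralized computing and in oracles. Their \emph{game of coding} is a Stackelberg game. The data collector (DC) announces an acceptance region, and the adversary replies with a noise distribution. Both players want a high probability of acceptance, or \emph{liveness}. The DC wants a small minimum mean square error (MMSE), and the adversary wants a large one.

The game in \cite{GoC} is posed for arbitrary regions. It is solved there for two nodes and the regions $|y_1-y_2|\le\eta\Delta$ with $\eta\ge2$, where $\Delta$ bounds the honest noise. The main result \cite[Theorem 2]{GoC} finds the largest MMSE compatible with a given liveness, up to a term that vanishes as the range $M$ of the data grows. The best threshold then follows from a two-dimensional search \cite[Theorem 1]{GoC}. For other regions, \cite[Remark 3]{GoC} announces that a randomly chosen threshold performs equally well.

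In this paper, we remove the restriction to thresholds, and we find that the equilibrium changes considerably. For instance, the threshold equilibrium of \cite[Example 1]{GoC} has liveness $0.807$ and MMSE $10.07$. With general regions, the liveness tends to $1$ and the MMSE is below $1$.

\subsection{Related Work}
The framework has been extended to many nodes \cite{Sybil}, to vectors \cite{Vector}, to adversaries with unknown utility \cite{Unknown,Regret}, and to adversarial noise that depends on the data \cite{Dependent}; see \cite{Tutorial} for an overview. In these works the DC applies a threshold to the spread of the reports. In \cite{Sybil,Vector,Dependent}, the estimator is also fixed to be the midpoint or the midrange. We keep the MMSE criterion of \cite{GoC}. We are not aware of an earlier analysis of general regions.

Two ideas below come from \cite{GoC}: describing the options of the adversary by a concave envelope, and the near-optimality of the mean under symmetric noise. We also use several classical tools. These are Pitman's estimator \cite{Pitman}, the two-point lower bound on estimation error, the imitation of honest nodes by adversarial ones, and the replacement of a random rule by a deterministic one in the spirit of \cite{DWW}. The generic irrelevance of the follower's tie-breaking is familiar from finite leadership games \cite{vSZ}.

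\subsection{Main Contributions of This Paper}
\begin{enumerate}
\item We reduce the two-node game over all regions containing the strip $|y_1-y_2|\le2\Delta$ to a family of concave envelopes that does not involve $M$ (Theorem~\ref{thm:main}).
\item For a broad class of adversaries, we show that the equilibrium has full liveness and give a formula for its MMSE (Theorem~\ref{thm:live}).
\item For any number of nodes without an honest majority, we achieve full liveness and MMSE $4\Delta^2$ with no knowledge of the adversary's utility (Theorem~\ref{thm:N}).
\item We show that random thresholds are suboptimal even among rules that depend only on $|y_1-y_2|$ (Theorem~\ref{thm:mixed}).
\end{enumerate}

\subsection{Organization of The Paper}
Section~\ref{sec:model} describes the game, and Section~\ref{sec:results} states the results. Sections~\ref{sec:p1}--\ref{sec:p4} prove the four theorems, and Section~\ref{sec:conclusion} concludes. Three lemmas are proved in the appendices.

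\subsection{Notation}
Random variables are bold and vectors are underlined. We write $[x]_+=\max\{x,0\}$, and $\operatorname{frac}(x)\in[0,1)$ is the fractional part of $x$. Unless stated otherwise, limits and $o(1)$ terms refer to $M\to\infty$, with the number of nodes, the honest noise, and the utilities fixed.

\section{Problem formulation}\label{sec:model}

\subsection{Informal Problem Setting}
Consider one honest and one adversarial node. With a threshold, the DC can raise liveness only by tolerating larger errors. A general region gives it two further tools.

First, honest reports always lie in $[-M-\Delta,M+\Delta]$. If the DC accepts whenever exactly one report is in this interval, the adversary can secure acceptance by reporting outside it. In doing so, the adversary identifies itself and loses its influence on the estimate.

Second, the DC can compensate the adversary for this loss. Suppose that the adversary shifts its report by slightly less than $2M$. It then almost always identifies itself, but occasionally the two reports fall near opposite ends of the interval, and the DC cannot tell which is honest. By accepting a tiny, chosen fraction of these pairs, the DC sets the MMSE of this strategy to a level $b$ of its choice. We call this an \emph{offer} at level $b$. Our converse shows that, for unimodal noise, one offer combined with a randomized test of $|y_1-y_2|$ is all that the DC needs.

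\subsection{Formal Problem Setting}
We use the model of \cite{GoC}. There are $N$ nodes. A uniformly random set of $f$ nodes is adversarial, and the other $\ell=N-f\ge1$ are honest. Let $\bu\sim\text{unif}[-M,M]$. The honest nodes report $\bu+\bn_1,\dots,\bu+\bn_\ell$. The $\bn_i$ are independent copies of a variable $\bn$ with variance $\sigma^2$. Its density $p$ is symmetric and vanishes outside $[-\Delta,\Delta]$, and its distribution function is strictly increasing on $[-\Delta,\Delta]$. The adversarial nodes report $\bu+\bz_1,\dots,\bu+\bz_f$, where the law $g$ of $\underline{\bz}$ is any probability measure on $\R^f$. The data, the honest noises, $\underline{\bz}$, and the adversarial set are independent.

Let $\by$ be the vector of reports. For a Borel region $R\subseteq\R^N$, define
\begin{align}
\PA(g,R)&=\Pr(\by\in R),\\
\Err(g,R)&=\inf_{\est}\E\big[(\est(\by)-\bu)^2\one_R(\by)\big]=\E\big[\Var(\bu\mid\by)\one_R(\by)\big].\label{eq:err}
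\end{align}
When $\PA>0$, let $\MMSE=\Err/\PA$, which is at most $M^2$. The function $\PA$ is linear in $g$. By \eqref{eq:err}, $\Err$ is concave in $g$ and additive over disjoint regions.

We call $R$ \emph{admissible} if it contains
\[
S=\{\underline y:\ \max_i y_i-\min_i y_i\le2\Delta\}.
\]
Such a region never rejects a fully honest system. For thresholds, admissibility is the condition $\eta\ge2$ of \cite{GoC}.

The utilities are functions of the \emph{outcome} $(\beta,\alpha)=(\MMSE,\PA)$. The function $\QA$ is continuous on $[0,\infty)\times[0,1]$ and strictly increasing in each argument on $(0,\infty)\times(0,1]$. Logarithmic utilities are covered after exponentiation, which does not change best responses. The function $\QD$ is continuous on $(0,\infty)\times[0,1]$, non-increasing in $\beta$, and non-decreasing in $\alpha$.

The \emph{best responses} $\cB_M(R)$ are the maximizers of $\QA$ over the closure of the set of outcomes. Taking the closure ensures that they exist. As in \cite{GoC}, ties are broken against the DC, so the value of the two-node game is\footnote{For $M>\Delta$, Lemma~\ref{lem:reflect} shows that the noise $\pm\Delta$ gives $\PA=1$ and $\MMSE>0$. Hence every best response has $\beta>0$, and $\QD$ is defined there.}
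\begin{align}
V_M=\sup_{R\text{ admissible}}\ \min_{(\beta,\alpha)\in\cB_M(R)}\QD(\beta,\alpha).
\end{align}

\section{Main Results}\label{sec:results}
We first take $N=2$ and $f=1$. A \emph{profile} is an even Borel function $a:\R\to[0,1]$. We regard $a(t)$ as the probability of accepting two reports that differ by $t$. Let
\begin{align}
k_a(z)=\E[a(z-\bn)],\qquad \nu_a(z)=\tfrac14\E\big[(z+\bn)^2a(z-\bn)\big].
\end{align}
Both functions are even. Let $\cP$ be the set of profiles that equal $1$ on $[-2\Delta,2\Delta]$ and have $\sup_z\nu_a(z)<\infty$. Its smallest element is $a_0=\one_{[-2\Delta,2\Delta]}$. Every $a\in\cP$ satisfies
\begin{align}
k_a(\Delta)=1,\qquad \nu_a(\Delta)=\beta_0\triangleq\frac{\Delta^2+\sigma^2}{4}.
\end{align}

For $a\in\cP$, let $\cK_a$ be the closed convex hull of the origin and the points $(k_a(z),\nu_a(z))$, $z\in\R$. For $b\ge\beta_0$, let $\cK_{a,b}$ be the convex hull of $\cK_a$ and the offer $(1,b)$. Define
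\begin{align}
H_{a,b}(\alpha)=\max\{\nu:(\alpha,\nu)\in\cK_{a,b}\},\qquad c_{a,b}(\alpha)=\frac{H_{a,b}(\alpha)}{\alpha},\qquad 0<\alpha\le1.
\end{align}
The set $\cK_{a,b}$ is compact and convex and contains the origin. Therefore $H_{a,b}$ is concave and continuous, and $c_{a,b}$ is non-increasing. Put
\[
\Phi_{a,b}(\alpha)=\QA(c_{a,b}(\alpha),\alpha),\qquad D_{a,b}(\alpha)=\QD(c_{a,b}(\alpha),\alpha),\qquad D_{a,b}(0)=-\infty,
\]
and note that $D_{a,b}$ is non-decreasing. Let $\cL_{a,b}\subseteq[0,1]$ be the set of limit points of maximizing sequences of $\Phi_{a,b}$. It is compact, and its nonzero elements are the maximizers of $\Phi_{a,b}$. Finally, let
\begin{align}
V^+&=\sup_{a\in\cP}\ \sup_{\beta_0\le b\le4\Delta^2}\ \max_{\alpha\in\cL_{a,b}}D_{a,b}(\alpha),\label{eq:Vplus}\\
V^-&=\sup_{a\in\cP}\ \sup_{\max\{\beta_0,\sigma^2\}\le b\le4\Delta^2}\ \min_{\alpha\in\cL_{a,b}}D_{a,b}(\alpha).\label{eq:Vminus}
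\end{align}

\begin{theorem}\label{thm:main}
Let $N=2$ and $f=1$.
\begin{enumerate}
\item[(i)] We have
\[
V^-\le\liminf_{M\to\infty}V_M\le\limsup_{M\to\infty}V_M\le V^+.
\]
The upper bound also holds if ties are broken in favor of the DC.
\item[(ii)] If $\QA(\nu/k,k)$ is non-decreasing in $k$ for every $\nu\ge0$, then (i) also holds with $a$ fixed to $a_0$ in \eqref{eq:Vplus} and \eqref{eq:Vminus}.
\item[(iii)] Suppose that $\sigma^2\le\Delta^2/3$, and give the adversary the utility $\QA(\beta,\alpha)+s\alpha$. For all but countably many $s\ge0$, we have $V^-=V^+=\lim_M V_M$.
\end{enumerate}
\end{theorem}
The proof is in Section~\ref{sec:p1}. Algorithm~\ref{alg} summarizes the strategy of the DC.

\begin{algorithm}[t]
\caption{Finding an Acceptance Region that Approaches $V^-$}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Input:} $\QA$, $\QD$, the density $p$, and $M$
\State \textbf{Step 1:} For each $(a,b)$ in \eqref{eq:Vminus}, find $\cL_{a,b}$. In the case of Theorem~\ref{thm:main}(ii), use only $a=a_0$.
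\State \textbf{Step 2:} Choose $(a,b)$ that attains \eqref{eq:Vminus} to the desired accuracy.
\State \textbf{Output:} The region $A\cup C\cup B_w$ given by \eqref{eq:C}, \eqref{eq:B}, and \eqref{eq:A}
\end{algorithmic}
\end{algorithm}

\begin{remark}
The condition $\sigma^2\le\Delta^2/3$ is equivalent to $\beta_0\ge\sigma^2$. It holds for every symmetric unimodal noise on $[-\Delta,\Delta]$, since such a law is a mixture of centered uniform laws. Under this condition, \eqref{eq:Vplus} and \eqref{eq:Vminus} differ only in tie-breaking. Part (iii) says that an arbitrarily small reward for acceptance removes this difference.
\end{remark}

\begin{remark}
The hypothesis of (ii) says that the adversary does not dislike additional error-free acceptances. The search is then two-dimensional, as in \cite{GoC}, with $b$ in place of $\eta$. Indeed, let $h_2$ be the function of \cite[Theorem 2]{GoC} for $\eta=2$. It is defined by $h_2(k_{a_0}(z))=4\nu_{a_0}(z)$ for $\Delta\le z\le3\Delta$. Then $H_{a_0,b}$ is the concave envelope of $h_2/4$ after its value at $1$ is raised to $b$. For example, (ii) applies to $\QA=\beta\alpha^\gamma$ with $\gamma>1$. Here $\Phi_{a_0,b}(\alpha)=H_{a_0,b}(\alpha)\alpha^{\gamma-1}$ is strictly log-concave and tends to $0$ at $0$, so there are no ties. The case $0<\gamma\le1$ is covered by the next theorem.
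\end{remark}

\begin{theorem}\label{thm:live}
Let $N=2$, $f=1$, and $\QA(\beta,\alpha)=(\beta+\lambda)\varphi(\alpha)$. Here $\lambda\ge0$, the function $\varphi:[0,1]\to[0,1]$ is continuous and strictly increasing with $\varphi(1)=1$, and $\psi(\alpha)=\alpha/\varphi(\alpha)$ is concave on $(0,1]$. Define
\begin{align}\label{eq:bstar}
\beta^*=\inf_{a\in\cP}\ \sup_{z:\,k_a(z)>0}\frac{\nu_a(z)+\lambda k_a(z)}{\psi(k_a(z))}-\lambda.
\end{align}
Every best response to every admissible region has $\beta\ge\beta^*-o(1)$. Conversely, there are admissible regions whose best responses converge to $(\max\{\beta^*,\sigma^2\},1)$. In particular, if $\beta^*\ge\sigma^2$, then for every $\QD$,
\[
\lim_{M\to\infty}V_M=\QD(\beta^*,1).
\]
The inequality $\beta^*\ge\sigma^2$ holds if $\sigma^2\le\Delta^2/3$. It holds for every honest noise if $\lambda=0$ and $\varphi(\alpha)\ge\alpha$ on $[0,1]$.
\end{theorem}
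The proof is in Section~\ref{sec:p2}. The number $\beta^*+\lambda$ is the minimax utility of the adversary. Thus the DC concedes only what it cannot withhold, and it gives up no accuracy in exchange for liveness.

In the next two examples, $\bn\sim\text{unif}[-1,1]$, so that $h_2(q)/4=4q-6q^2+\frac73q^3$.

\begin{example}\label{ex:linear}
Suppose that the adversary earns $\lambda$ plus the squared error on each acceptance, so $\varphi(\alpha)=\alpha$. Then $\psi=1$, the infimum in \eqref{eq:bstar} is attained at $a_0$, and
\[
\beta^*=\max_{0\le q\le1}\big[h_2(q)/4-\lambda(1-q)\big].
\]
For $\lambda=0$, the maximum is at $q=(6-2\sqrt2)/7$, and $\beta^*\approx0.798$.
\end{example}

\begin{example}
Theorem~\ref{thm:live} applies to all three examples of \cite{GoC}, with $\lambda=0$. The table lists the equilibrium pairs $(\MMSE,\PA)$.
\begin{center}
\begin{tabular}{c|c|c|c}
Example of \cite{GoC} & $\varphi(\alpha)$ & Thresholds, as reported in \cite{GoC} & All admissible regions\\\hline
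1 & $\alpha^{3/4}$ & $(10.07,\ 0.807)$ & $(\beta^*,1)$, $\beta^*<1$\\
2 & $\alpha^{1/4}$ & $(6.52,\ 0.214)$ & $(\beta^*,1)$, $\beta^*<1.97$\\
3 & $((\alpha+0.3)/1.3)^{1/4}$ & $(4,\ 0)$ & $(4(3/13)^{1/4},1)\approx(2.77,1)$
\end{tabular}
\end{center}
Taking $a=a_0$ gives $\beta^*\le\max_{0\le q\le1}(4-6q+\frac73q^2)\varphi(q)$. The maximum is attained at $q\approx0.369$, $q\approx0.149$, and $q=0$, respectively. In the last row, Lemma~\ref{lem:four} gives the matching bound $\beta^*\ge4\varphi(0)$. In each example, both coordinates improve for the DC.
\end{example}

We now turn to $N$ nodes. Let
\[
\rho=\E\big[\Var(\bn_1\mid\bn_2-\bn_1,\dots,\bn_\ell-\bn_1)\big]\le\sigma^2
\]
be the risk of Pitman's estimator based on the honest reports. For $\ell=1$, we have $\rho=\sigma^2$.

\begin{theorem}\label{thm:N}
Let $N/2\le f<N$.
\begin{enumerate}
\item[(i)] For large $M$ there is an admissible region, independent of the utilities, under which $\MMSE\le4\Delta^2$ for every $g$. For every $\QA$, its best responses converge to $(4\Delta^2,1)$. For $N=2$, no smaller limiting MMSE can be guaranteed for all $\QA$, even by admissible regions that depend on $\QA$.
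\item[(ii)] Let $\QA=(\beta+\lambda)\alpha$ with $\lambda\ge0$, and let $\beta_M^*=\sup_g[\Err(g,S)+\lambda\PA(g,S)]-\lambda$. Every best response to an admissible region has $\beta\ge\beta_M^*$. There are admissible regions whose best responses are within $o(1)$ of $(\max\{\beta_M^*,\rho\},1)$.
\item[(iii)] If admissibility is not required, there are regions whose best responses converge to $(\rho,1)$ for every $\QA$.
\end{enumerate}
\end{theorem}
The proof is in Section~\ref{sec:p3}.

\begin{remark}\label{rem:scope}
The offer relies on three features of the model of \cite{GoC}: the range of $\bu$ is known, the adversarial noise is independent of $\bu$, and error is measured in mean square. The adversary is compensated through errors of order $M$ that have probability of order $M^{-2}$. Our last result shows that thresholds remain suboptimal when this device is excluded.
\end{remark}

For $N=2$, a \emph{mixed threshold} accepts when $|y_1-y_2|\le\boldsymbol\eta\Delta$, where $\boldsymbol\eta\ge0$ is drawn privately from a public distribution. Thus $\one_R(\underline y)$ is replaced by $a(y_1-y_2)$, where the profile $a$ is non-increasing on $[0,\infty)$.

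\begin{theorem}\label{thm:mixed}
Let $N=2$, $f=1$, $\bn\sim\text{\rm unif}[-1,1]$, and $\QA=\beta\alpha$. For any sequence of mixed thresholds with $M\to\infty$, every limit $(\beta,\alpha)$ of best responses satisfies
\[
\beta\ge\tfrac{73}{9}\quad\text{or}\quad\alpha\le\tfrac{50}{51}.
\]
In contrast, the best responses to the admissible region
\begin{align}\label{eq:band}
\Big\{\underline y:\ |y_1-y_2|\le\tfrac{20}{3},\ \ \big||y_1-y_2|-\tfrac{16}{3}\big|\ge\tfrac1{54}\Big\}
\end{align}
converge to a point with $\beta<\frac{429}{53}<\frac{73}{9}$ and $\alpha=\frac{53}{54}>\frac{50}{51}$.
\end{theorem}
The proof is in Section~\ref{sec:p4}. For $\QD=\min\{\frac{73}{9}-\beta,\alpha-\frac{50}{51}\}$ and large $M$, the region \eqref{eq:band} therefore beats every mixed threshold, contrary to the announcement in \cite[Remark 3]{GoC}. With an offer, the gap is much wider. Full liveness costs a mixed threshold an MMSE of at least $8.11$, against $0.798$ in Example~\ref{ex:linear}.

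\section{Proof of Theorem \ref{thm:main}}\label{sec:p1}
We begin with three lemmas. The first adapts the symmetry argument of \cite[Lemma 6]{GoC} to arbitrary regions.

\begin{lemma}\label{lem:reflect}
Let $N=2$, let $g$ be symmetric, and let $\be=(\bz+\bn)/2$. For every region $R$,
\[
\Err(g,R)\ge\E\big[\be^2\,\one_R(\by)\,\one\{|\bu+2\be|\le M\}\big].
\]
\end{lemma}
The proof is in Appendix~\ref{app:reflect}.

Next, consider regions $R_j$ used at ranges $M_j\to\infty$. We call a point $(k,\nu)$ \emph{attainable} if there are strategies $g_j$ with $\PA(g_j,R_j)\to k$ and $\liminf_j\Err(g_j,R_j)\ge\nu$. For $N=2$, we associate with a region $R$ the profile
\begin{align}\label{eq:aR}
a_R(t)=\frac1{4M}\int_{-M}^{M}\Big[\one_R\big(m+\tfrac t2,m-\tfrac t2\big)+\one_R\big(m-\tfrac t2,m+\tfrac t2\big)\Big]dm.
\end{align}

\begin{lemma}\label{lem:attain}
Let $v$ be the limit inferior of the adversary's optimal utility against $R_j$.
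\begin{enumerate}
\item[(a)] If $(k,\nu)$ lies in the closed convex hull of the origin and the attainable points, and $k>0$, then $\QA(\nu/k,k)\le v$.
\item[(b)] If $N=2$ and $a_{R_j}\to a$ in the weak-$*$ topology of $L^\infty(\R)$, then $(k_a(z),\nu_a(z))$ is attainable for every $z$.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{app:attain}. Both lemmas hold, with the same proofs, for mixed thresholds.

The third lemma constructs the offer for any $f\ge\ell$. Let $M\ge100\Delta$ and $0\le w\le\Delta$. Set
\[
K=\sqrt{M\Delta},\qquad \kappa=\frac{2(K+\Delta)}{M},\qquad I=[-M-\Delta,M+\Delta],\qquad J=[M-K,M+\Delta],
\]
and note that $\kappa\to0$. Define the disjoint regions
\begin{align}
C&=\{\underline y:\text{ exactly $\ell$ reports lie in $I$}\},\label{eq:C}\\
B_w&=\left\{\underline y:\ \begin{array}{l}\text{$\ell$ reports lie in $J$ and $\ell$ lie in $-J$, the mean of these $2\ell$ reports}\\ \text{lies in $(-w,w)$, and all other reports exceed $5M$ in absolute value}\end{array}\right\}.\label{eq:B}
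\end{align}
For a fixed adversarial noise $\underline z$, write $\theta(\underline z)=\Pr(\by\in C\mid\underline z)$.

\begin{lemma}\label{lem:offer}
\begin{enumerate}
\item[(a)] For every $\underline z$, we have $\Pr(\by\in B_w\mid\underline z)\le w/M$. If this probability is positive, then $\theta(\underline z)\ge1-\kappa$. Moreover, there is an estimator such that, for every $\underline z$,
\[
\E\big[(\est(\by)-\bu)^2\one_C(\by)\mid\underline z\big]=\rho\,\theta(\underline z),\qquad
\E\big[(\est(\by)-\bu)^2\one_{B_w}(\by)\mid\underline z\big]\le wM.
\]
\item[(b)] There is a strategy $g_M^\circ$, independent of $w$, such that
\[
\PA(g_M^\circ,C)\ge1-\kappa,\qquad \Err(g_M^\circ,C)\ge\rho-o(1),\qquad \Err(g_M^\circ,B_w)\ge(1-\kappa)wM.
\]
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{app:offer}. In the rest of this section, $N=2$, so $\rho=\sigma^2$.

\subsection{Proof of the Upper Bound}

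\begin{lemma}\label{lem:four}
For every $a\in\cP$, we have $\sup\{\nu_a(z)/k_a(z):k_a(z)>0\}\ge4\Delta^2$.
\end{lemma}
\begin{proof}
Let $T\ge2\Delta$ be the essential supremum of $\{t:a(t)>0\}$. If $T=\infty$, then $k_a(z)>0$ for arbitrarily large $z$ by Fubini's theorem, and the ratio at such a $z$ is at least $(z-\Delta)^2/4$. If $T<\infty$, then for $0<\epsilon<\Delta$,
\[
\int_{T+\Delta-2\epsilon}^\infty k_a(z)\,dz\ge\Pr(\bn>\Delta-\epsilon)\int_{T-\epsilon}^Ta(t)\,dt>0.
\]
So $k_a(z)>0$ for some $z\ge T+\Delta-2\epsilon$. Almost surely, $a(z-\bn)>0$ implies $z-\bn\le T$, and then $(z+\bn)/2\ge z-T/2\ge2\Delta-2\epsilon$. Letting $\epsilon\to0$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $R_j$ be admissible, and suppose that $(\beta_j,\alpha_j)\in\cB_{M_j}(R_j)$ converge to a finite point $(\beta,\alpha)$. Put $P=(\alpha,\alpha\beta)$. Then $\beta\ge\beta_0$, and there is $a\in\cP$ such that
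\begin{align}\label{eq:star}
\QA(\nu/k,k)\le\QA(\beta,\alpha)\quad\text{for all }(k,\nu)\in\operatorname{conv}(\cK_a\cup\{P\})\text{ with }k>0.
\end{align}
\end{lemma}
\begin{proof}
Pass to a subsequence along which $a_{R_j}$ converges weak-$*$. The limit can be represented by a profile $a$ that equals $1$ on $[-2\Delta,2\Delta]$. The point $P$ is attainable by the definition of $\cB_{M_j}$. By Lemma~\ref{lem:attain}, the inequality in \eqref{eq:star} holds on the closed convex hull of the origin, $P$, and the points $(k_a(z),\nu_a(z))$.

At the point $(1,\beta_0)$, this gives $\QA(\beta_0,1)\le\QA(\beta,\alpha)\le\QA(\beta,1)$, so $\beta\ge\beta_0$. It remains to show that $\nu_a$ is bounded. Suppose that $\nu_a(z_i)\to\infty$. Give weight $\beta/\nu_a(z_i)$ to $(k_a(z_i),\nu_a(z_i))$ and the remaining weight to $(1,\beta_0)$. These combinations converge to $(1,\beta+\beta_0)$. Hence $\QA(\beta+\beta_0,1)\le\QA(\beta,1)$, a contradiction.
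\end{proof}

Now take any admissible regions $R_j$ with $M_j\to\infty$, and any $(\beta_j,\alpha_j)\in\cB_{M_j}(R_j)$. We must show that $\limsup_j\QD(\beta_j,\alpha_j)\le V^+$. By passing to a subsequence, we may assume that $(\beta_j,\alpha_j)\to(\beta,\alpha)\in[0,\infty]\times[0,1]$.

The inequality $|z-\bn|\le2\Delta$ implies $|z+\bn|\le4\Delta$. Therefore $c_{a_0,4\Delta^2}$ is the constant $4\Delta^2$, and $\cL_{a_0,4\Delta^2}=\{1\}$. This gives
\begin{align}\label{eq:floor}
V^+\ge V^-\ge\QD(4\Delta^2,1),
\end{align}
which settles the case $\beta\ge4\Delta^2$.

Assume that $\beta<4\Delta^2$, and take $a$ from Lemma~\ref{lem:limit}. By Lemma~\ref{lem:four}, some $(k,\nu)\in\cK_a$ has $k>0$ and $\nu/k>\beta$. Then $\QA(\nu/k,k)>\QA(\beta,0)$, so \eqref{eq:star} forces $\alpha>0$.

The map $b\mapsto H_{a,b}(\alpha)$ is $1$-Lipschitz. Since $\cK_{a,\beta_0}=\cK_a$, \eqref{eq:star} gives $H_{a,\beta_0}(\alpha)\le\alpha\beta$. Also $H_{a,\beta}(\alpha)\ge\alpha\beta$. We can thus choose $b\in[\beta_0,\beta]$ with $H_{a,b}(\alpha)=\alpha\beta$, that is, with $c_{a,b}(\alpha)=\beta$.

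Let $0<q<\alpha$. The point $Y=(q,H_{a,b}(q))$ lies on a segment from some $X\in\cK_a$ to $(1,b)$. At abscissa $\alpha$, this segment has height at most $H_{a,b}(\alpha)$, so it passes through or below $P$. Hence $Y$ lies on or below the segment from $X$ to $P$. By \eqref{eq:star},
\[
\Phi_{a,b}(q)\le\QA(\beta,\alpha)=\Phi_{a,b}(\alpha).
\]
It follows that the continuous function $\Phi_{a,b}$ has a maximizer $\alpha'\in[\alpha,1]$. Therefore
\[
\QD(\beta,\alpha)=D_{a,b}(\alpha)\le D_{a,b}(\alpha')\le V^+.
\]
This proves the upper bound in (i), for any tie-breaking.

\subsection{Proof of the Lower Bound}
A pair $(a,b)$ with $0\in\cL_{a,b}$ contributes $-\infty$ to \eqref{eq:Vminus}. The lower bound is thus a consequence of the following lemma.

\begin{lemma}\label{lem:achieve}
Let $a\in\cP$, $b\ge\max\{\beta_0,\sigma^2\}$, and $0\notin\cL_{a,b}$. There are admissible regions $R_M$ such that every sequence of best responses with $M\to\infty$ is bounded, and its limit points have the form $(c_{a,b}(\alpha),\alpha)$ with $\alpha\in\cL_{a,b}$.
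\end{lemma}
\begin{proof}
Let $\bar\nu=\sup_z\nu_a(z)$. Choose $0<\delta\le\kappa$ such that $5M^2\delta\le1/M$, and such that $\QA$ varies by at most $1/M$ between any two points of $[0,M^2]\times[0,1]$ whose coordinates differ by at most $5M^2\delta$ and $\delta$, respectively. Define
\begin{align}\label{eq:A}
A=\Big\{\underline y:\operatorname{frac}\Big(\frac{y_1+y_2}{4M\delta}\Big)<a(y_1-y_2)\Big\},\qquad
w=\frac{\big[(b-\sigma^2)(1-\kappa)-2\kappa\bar\nu\big]_+}{M}.
\end{align}
For large $M$, we have $w\le\Delta$. The region $R_M=A\cup C\cup B_w$ is admissible, because $S\subseteq A$.

\emph{Step 1: Bounding all outcomes.} Use the estimator of Lemma~\ref{lem:offer} on $C\cup B_w$, and the mean of the reports elsewhere. Fix $z$ and write $\theta=\theta(z)$. Let $\pi(z)$ be the probability of acceptance, and let $e(z)=\E[(\est(\by)-\bu)^2\one_{R_M}(\by)\mid z]$. We claim that some $(k,\nu)\in\cK_{a,b}$ satisfies
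\begin{align}\label{eq:pointwise}
|\pi(z)-k|\le\delta k,\qquad e(z)\le\nu+4M^2\delta k.
\end{align}

Given $z$ and $n$, the values of $u$ for which $\underline y\notin C$ form an interval of length $2M(1-\theta)$. The condition $\underline y\in A$ is periodic in $u$ with period $2M\delta$, and it holds on a fraction $a(z-n)$ of each period. Hence
\begin{align}\label{eq:comb}
\big|\Pr(\by\in A\setminus C\mid z,n)-(1-\theta)a(z-n)\big|\le\delta\,a(z-n).
\end{align}

Suppose first that $\Pr(\by\in B_w\mid z)=0$. Take $(k,\nu)=\theta\cdot(1,b)+(1-\theta)(k_a(z),\nu_a(z))$, and note that $k\ge k_a(z)$. By \eqref{eq:comb}, $|\pi(z)-k|\le\delta k$. If $\theta=1$, then $e(z)=\sigma^2\le\nu$. If $\theta<1$, then $|z|\le2M+\Delta$, so $\nu_a(z)\le4M^2k_a(z)$. In this case \eqref{eq:comb} gives
\[
e(z)\le\theta\sigma^2+(1-\theta+\delta)\nu_a(z)\le\nu+4M^2\delta k.
\]

Suppose next that $\Pr(\by\in B_w\mid z)>0$. Then $w>0$ and $\theta\ge1-\kappa$, so
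\[
e(z)\le\theta\sigma^2+(\kappa+\delta)\bar\nu+wM\le\theta\sigma^2+(b-\sigma^2)(1-\kappa)\le\theta b\le\pi(z)b.
\]
Here we take $(k,\nu)=\pi(z)\cdot(1,b)$. This proves \eqref{eq:pointwise}.

Let $g$ be a strategy with outcome $(\beta,\alpha)$, where $\alpha>0$. Integrate \eqref{eq:pointwise} with respect to $g$. Since $\cK_{a,b}$ is compact and convex, we obtain $k\in(0,1]$ with $|\alpha-k|\le\delta k$ and $(1-\delta)\beta\le c_{a,b}(k)+4M^2\delta$. As $\beta\le M^2$, it follows that $\beta\le c_{a,b}(k)+5M^2\delta$. We compare $(\beta,\alpha)$ with $(\min\{\beta,c_{a,b}(k)\},k)$ and use the choice of $\delta$ to conclude that
\begin{align}\label{eq:cover}
|\alpha-k|\le\kappa,\qquad \beta\le c_{a,b}(k)+\frac1M,\qquad \QA(\beta,\alpha)\le\Phi_{a,b}(k)+\frac1M.
\end{align}

\emph{Step 2: Locating the best responses.} For fixed $t$ and large $M$, the region $B_w$ does not contribute to \eqref{eq:aR}, and $C$ contributes at most $|t|/(2M)$. The contribution of $A$ is within $\delta$ of $a(t)$. Thus $a_{R_M}\to a$ pointwise, and hence weak-$*$. Since $wM\to b-\sigma^2$, Lemma~\ref{lem:offer}(b) shows that $(1,b)$ is attainable. By Lemma~\ref{lem:attain}, the limit inferior of the adversary's optimal utility is at least $\sup\Phi_{a,b}$.

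Take a sequence of best responses. Approximate each one, to within $1/M$ in both coordinates and in utility, by an actual outcome, and let $k_M$ be the number given by \eqref{eq:cover}. Then $k_M$ is a maximizing sequence of $\Phi_{a,b}$, so its limit points lie in $\cL_{a,b}\subseteq(0,1]$. By \eqref{eq:cover}, the best responses are bounded, and each of their limit points $(\beta,\alpha)$ has $\alpha\in\cL_{a,b}$ and $\beta\le c_{a,b}(\alpha)$. Finally, $\QA(\beta,\alpha)\ge\Phi_{a,b}(\alpha)$ forces $\beta=c_{a,b}(\alpha)$.
\end{proof}

\subsection{Proof of Parts (ii) and (iii)}
For (ii), only the upper bound needs an argument. Let $a$ be the profile of Lemma~\ref{lem:limit}. Consider a convex combination $(k,\nu)$, with $k>0$, of the origin, $P$, and points $(k_{a_0}(z_i),\nu_{a_0}(z_i))$. Since $a\ge a_0$, the same combination formed with $a$ is a point $(k',\nu')$ with $k'\ge k$ and $\nu'\ge\nu$. By the hypothesis of (ii),
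\[
\QA(\nu/k,k)\le\QA(\nu/k',k')\le\QA(\nu'/k',k')\le\QA(\beta,\alpha).
\]
By continuity, \eqref{eq:star} holds for $a_0$. The rest of the proof of the upper bound then applies with $a=a_0$.

For (iii), the ranges of $b$ in \eqref{eq:Vplus} and \eqref{eq:Vminus} coincide. We mark the dependence on $s$ explicitly. Let $s<s'$, and let $\alpha>0$ maximize $\Phi^s_{a,b}$. For $q<\alpha$,
\[
\Phi^{s'}_{a,b}(q)\le\Phi^{s'}_{a,b}(\alpha)-(s'-s)(\alpha-q),
\]
so $\cL^{s'}_{a,b}\subseteq[\alpha,1]$. Since $D_{a,b}$ is non-decreasing, $V^+(s)\le V^-(s')$. The open intervals $(V^-(s),V^+(s))$ are therefore pairwise disjoint, and at most countably many of them are nonempty. This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem \ref{thm:live}}\label{sec:p2}
Let $(\beta,\alpha)$ be a finite limit of best responses to admissible regions. We have $\QA(\nu/k,k)=(\nu+\lambda k)/\psi(k)$, so Lemma~\ref{lem:limit} gives
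\[
\beta^*+\lambda\le\QA(\beta,\alpha)\le\beta+\lambda.
\]
This proves the first assertion. Taking $z=\Delta$ in \eqref{eq:bstar} shows that $\beta^*\ge\beta_0$.

Now fix $b>\max\{\beta^*,\sigma^2\}$ and put $v=b+\lambda$. Choose $a\in\cP$ for which the supremum in \eqref{eq:bstar} equals some $v'<v$. Extend $\psi$ continuously to $0$. The set $\{(k,\nu):0\le k\le1,\ \nu+\lambda k\le v'\psi(k)\}$ is closed and convex. It contains the origin and all points $(k_a(z),\nu_a(z))$, so it contains $\cK_a$.

For $q\in(0,1]$, write $(q,H_{a,b}(q))=(1-\tau)(k,\nu)+\tau\cdot(1,b)$, where $(k,\nu)\in\cK_a$ and $0\le\tau\le q$. Since $\psi$ is concave and $\psi(1)=1$,
\[
H_{a,b}(q)+\lambda q\le(1-\tau)v'\psi(k)+\tau v\le v'\psi(q)+(v-v')q.
\]
Dividing by $\psi(q)$ gives
\[
\Phi_{a,b}(q)\le v'+(v-v')\varphi(q).
\]
On the other hand, $\Phi_{a,b}(1)\ge v$. As $\varphi$ is strictly increasing, we conclude that $\cL_{a,b}=\{1\}$ and $c_{a,b}(1)=b$. By Lemma~\ref{lem:achieve}, there are admissible regions whose best responses converge to $(b,1)$. Letting $b$ decrease to $\max\{\beta^*,\sigma^2\}$ sufficiently slowly as $M\to\infty$ proves the second assertion. The formula for $\lim V_M$ follows from the two assertions and the monotonicity and continuity of $\QD$.

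Finally, if $\sigma^2\le\Delta^2/3$, then $\beta^*\ge\beta_0\ge\sigma^2$. If $\lambda=0$ and $\varphi(\alpha)\ge\alpha$, then $\psi\le1$. Taking $z=2\Delta$ then gives
\[
\beta^*\ge\nu_{a_0}(2\Delta)=\tfrac12\E\big[(\Delta+|\bn|/2)^2\big]\ge\tfrac98\sigma^2.
\]

\section{Proof of Theorem \ref{thm:N}}\label{sec:p3}
For $\rho\le b\le5\Delta^2$, let $w=(b-\rho)(1-\kappa)/M$ and $G_b=C\cup B_w$. By Lemma~\ref{lem:offer}(a), every $g$ satisfies
\begin{align}\label{eq:Gb}
\Err(g,G_b)\le b\,\PA(g,C),\qquad \PA(g,B_w)\le w/M.
\end{align}
By Lemma~\ref{lem:offer}(b), the strategy $g_M^\circ$ gives $\PA\ge1-o(1)$ and $\Err\ge b-o(1)$ for any region containing $G_b$.

\emph{Parts (i) and (iii).} For (i), take $b=4\Delta^2$ and $R=S\cup G_b$. On $S$, the midrange is within $\Delta$ of every report, and thus within $2\Delta$ of $\bu$. Using it on $S\setminus G_b$, together with \eqref{eq:Gb}, gives $\MMSE\le b$ for every $g$. For (iii), take $b=\rho$ and $R=G_\rho=C$. Again $\MMSE\le b$ for every $g$. In both cases, a limit point $(\beta,\alpha)$ of best responses satisfies $\beta\le b$ and, by comparison with $g_M^\circ$, also $\QA(\beta,\alpha)\ge\QA(b,1)$. Strict monotonicity gives $(\beta,\alpha)=(b,1)$.

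For the optimality claim in (i), apply Theorem~\ref{thm:live} with $\lambda=0$ and $\varphi(\alpha)=(1+\epsilon\alpha)/(1+\epsilon)$. Lemma~\ref{lem:four} gives $\beta^*\ge4\Delta^2/(1+\epsilon)$, and $\epsilon>0$ is arbitrary.

\emph{Part (ii).} The utility of the adversary is $\Err+\lambda\PA$, which is non-decreasing in the region. Hence every best response to an admissible region satisfies $\beta+\lambda\ge(\beta+\lambda)\alpha\ge\beta_M^*+\lambda$.

The midrange bound gives $\beta_M^*\le4\Delta^2$. Fix $0<\epsilon<\Delta^2$, and take $b=\max\{\beta_M^*,\rho\}+\epsilon$ and $R=S\cup G_b$. Given $g$, let $\mu=g([-3\Delta,3\Delta]^f)$ and $\bar\theta=\PA(g,C)$. The event $\by\in S$ requires $\underline{\bz}\in[-3\Delta,3\Delta]^f$. Conditioning $g$ on this cube, we find that $S$ contributes at most $\mu(\beta_M^*+\lambda)\le\mu(b+\lambda-\epsilon)$ to the utility. On the same cube, $\theta(\underline z)\le\Delta/M$, so $\mu\le1-\bar\theta+\Delta/M$. By \eqref{eq:Gb}, uniformly in $g$,
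\begin{align*}
\Err(g,R)+\lambda\PA(g,R)&\le(1-\bar\theta)(b+\lambda-\epsilon)+\bar\theta(b+\lambda)+o(1)\\
&\le b+\lambda-\epsilon\big(1-\PA(g,R)\big)+o(1).
\end{align*}
The strategy $g_M^\circ$ earns at least $b+\lambda-o(1)$. Thus all best responses have $\alpha=1-o(1)$ and $\beta=b+o(1)$. Letting $\epsilon\to0$ sufficiently slowly completes the proof.

\section{Proof of Theorem \ref{thm:mixed}}\label{sec:p4}
Here the adversary maximizes $\Err$, and
\[
k_a(z)=\frac12\int_{z-1}^{z+1}a(t)\,dt,\qquad \nu_a(z)=\frac12\int_{z-1}^{z+1}a(t)\Big(z-\frac t2\Big)^2dt\le\frac{z^2+1/3}{4}.
\]

\subsection{The Bound for Mixed Thresholds}
Let $a_j$ be the profiles of mixed thresholds used at ranges $M_j\to\infty$. Suppose that their best responses $(\beta_j,\alpha_j)$ converge to $(\beta,\alpha)$, with $\beta<\infty$ and $\alpha>50/51$. We show that $\beta\ge73/9$.

Choose strategies $g_j$ whose outcomes converge to $(\beta,\alpha)$. By Helly's selection theorem, we may assume that $a_j\to a$ pointwise, and that $g_j$ converges vaguely to a measure $g$ of mass at most $1$. Put $v=\alpha\beta$. Lemma~\ref{lem:attain} gives $\nu_a\le v$ on $\R$. Since $a$ is non-increasing on $[0,\infty)$, this implies $a(t)\to0$ as $t\to\infty$. Moreover, $k_{a_j}$ and $\nu_{a_j}$ converge uniformly on compact sets to the continuous functions $k_a$ and $\nu_a$.

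For $L>1$, split the acceptance event according to whether $|y_1-y_2|\le L$. This gives
\begin{align*}
\PA(g_j,a_j)&\le\int_{|z|\le L+1}k_{a_j}\,dg_j+a_j(L),\\
\Err(g_j,a_j)&\le\int_{|z|\le L+1}\nu_{a_j}\,dg_j+g_j(|z|>L-1)\,\alpha_j\beta_j.
\end{align*}
In the second line, the first term comes from the mean estimator. The last term holds because $|y_1-y_2|>L$ requires $|z|>L-1$, and $g_j$ conditioned on this set earns at most the optimum $\alpha_j\beta_j$. Letting $j\to\infty$ and then $L\to\infty$, we get
\[
\alpha\le\int k_a\,dg,\qquad v\,g(\R)\le\int\nu_a\,dg.
\]
Hence $\nu_a=v$ holds $g$-almost everywhere, and some maximizer $z\ge0$ of $\nu_a$ has $k\triangleq k_a(z)\ge\alpha$. In particular, $\beta=v/\alpha\ge\nu_a(z)/k$.

Suppose that $z\le1$. Since $\frac12\int_z^{z+1}a(t)\,dt\ge k-\frac12$, we have
\[
\Big(k-\frac12\Big)\frac{(z+1)^2}{4}\le\nu_a(z+1)\le\nu_a(z)\le\frac{z^2+1/3}{4}\le\frac{(z+1)^2}{12}.
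\]
This gives $k\le5/6$, a contradiction. So $z>1$. For $0<\epsilon<1$,
\begin{align*}
\nu_a(z)\ge\nu_a(z+\epsilon)&\ge\frac12\int_{z-1+\epsilon}^{z+1}a(t)\Big(z+\epsilon-\frac t2\Big)^2dt\\
&\ge\nu_a(z)+\epsilon\int_{z-1}^{z+1}a(t)\Big(z-\frac t2\Big)dt-\frac\epsilon2\Big(\frac{z+1}2+\epsilon\Big)^2.
\end{align*}
Letting $\epsilon\to0$ shows that the integral in the last line is at most $(z+1)^2/8$. On $[z-1,z+1]$, the functions $a(t)$, $z-t/2$, and $(z-t/2)^2$ are all non-increasing. Chebyshev's integral inequality therefore gives
\[
kz\le\int_{z-1}^{z+1}a(t)\Big(z-\frac t2\Big)dt\le\frac{(z+1)^2}{8},\qquad \nu_a(z)\ge k\,\frac{z^2+1/3}{4}.
\]
The function $(z+1)^2/(8z)$ is increasing for $z\ge1$, and it equals $50/51$ at $z=17/3$. Since $k>50/51$, we obtain $z>17/3$. Thus $\beta\ge(z^2+1/3)/4>73/9$.

\subsection{The Region with a Gap}
Let $a$ be the profile of \eqref{eq:band}, and put $r=1/54$ and $z_0=17/3$. Let $F$ be the function $\nu$ of the threshold $20/3$, so that $\nu_a\le F$. For $z\ge0$,
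\[
F(z)=\begin{cases}(z^2+1/3)/4,& z\le z_0,\\[2pt] \frac13\big[(\frac{z+1}{2})^3-(z-\frac{10}{3})^3\big],& z_0\le z\le z_0+2,\\[2pt] 0,& z\ge z_0+2.\end{cases}
\]
We have $F(z_0)=73/9$. The right derivative of $F$ at $z_0$ is $1/9$, and $F''\le-3$ on $(z_0,z_0+2)$.

For $5\le z\le z_0+3/5$, the gap $(16/3-r,16/3+r)$ lies in $[z-1,z+1]$. Hence
\[
\nu_a(z)=F(z)-r\big[(z-8/3)^2+r^2/12\big].
\]
On $(5,z_0)$, the derivative of $\nu_a$ is $z/2-2r(z-8/3)>0$. At $z_0$, its right derivative is $1/9-6r=0$, and $\nu_a$ is strictly concave on $[z_0,z_0+3/5]$. Thus $z_0$ is the unique maximizer on $[5,z_0+3/5]$, with
\[
\nu_a(z_0)=\frac{143}{18}-\frac{r^3}{12}>7.9.
\]
For $0\le z\le5$, we have $F(z)\le19/3$. For $3/5\le x\le2$, we have $F(z_0+x)\le73/9+x/9-3x^2/2<7.7$. So the continuous, compactly supported function $\nu_a$ is maximized exactly at $\pm z_0$.

For every $M$ and $g$, we have $\PA=\int k_a\,dg$ and $\Err\le\int\nu_a\,dg$. Together with Lemma~\ref{lem:attain}, this shows that the adversary's optimal utility tends to $\nu_a(z_0)$, and that asymptotically optimal strategies concentrate at $\pm z_0$. The best responses therefore converge to
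\[
\alpha=k_a(z_0)=1-r=\frac{53}{54},\qquad \beta=\frac{\nu_a(z_0)}{\alpha}<\frac{143}{18}\cdot\frac{54}{53}=\frac{429}{53}.
\]

\section{Conclusion}\label{sec:conclusion}
We analyzed the game of coding with general acceptance regions in the regime $\Delta\ll M$. For two nodes, unimodal noise, and generic utilities, a test of the distance between the reports together with one offer is asymptotically optimal among all admissible regions. For the utilities of Theorem~\ref{thm:live}, the trade-off between liveness and accuracy found for thresholds disappears.

Several questions remain open. If $\sigma^2>\Delta^2/3$, our bounds need not agree when the best offer lies below $\sigma^2$. Theorem~\ref{thm:main} also leaves open the exceptional utilities for which tie-breaking matters. For regions that may reject a fully honest system, we prove only the achievability result of Theorem~\ref{thm:N}(iii). Finally, we have not determined the best rule that depends only on $|y_1-y_2|$, or the best general region against data-dependent noise.

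\appendices
\section{Proof of Lemma \ref{lem:reflect}}\label{app:reflect}
Let $i\in\{1,2\}$ be the index of the adversarial node, and consider the involution
\[
(u,z,n,i)\mapsto(u+z+n,\,-z,\,-n,\,3-i).
\]
It leaves $\underline y$ unchanged, and it maps the set $\Omega=\{|u|\le M,\ |u+z+n|\le M\}$ to itself. It preserves the probability measure on $\Omega$, because $\bu$ and the index are uniform, and $\bz$ and $\bn$ are symmetric. Hence every estimator satisfies
\begin{align*}
\E\big[(\est(\by)-\bu)^2\one_R(\by)\big]
&\ge\tfrac12\E\Big[\big((\est(\by)-\bu)^2+(\est(\by)-\bu-2\be)^2\big)\one_R(\by)\one_\Omega\Big]\\
&\ge\E\big[\be^2\one_R(\by)\one_\Omega\big].
\end{align*}

\section{Proof of Lemma \ref{lem:attain}}\label{app:attain}
(a) Since $\PA$ is linear and $\Err$ is concave in $g$, the attainable points form a convex set. At an attainable point with $k>0$, the inequality follows from the continuity and monotonicity of $\QA$. Mixing such a point with the origin preserves $\nu/k$ and decreases $k$, so it does not increase $\QA(\nu/k,k)$. The inequality extends to the closure by continuity.

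(b) Let $g$ put mass $1/2$ at each of $z$ and $-z$. Condition on the values $z'$ and $n$ of the two noises, and put $e=(z'+n)/2$ and $t=z'-n$. The midpoint $m=u+e$ of the reports is uniform on $[-M+e,M+e]$. The additional condition $|u+2e|\le M$ restricts it to $[-M+|e|,M-|e|]$. For large $M$, each of these intervals differs from $[-M,M]$ by a set of length $2|e|$. By \eqref{eq:aR}, the conditional probability of acceptance, with or without the additional condition, is within $|e|/M$ of $a_R(t)$. As $|e|\le(|z|+\Delta)/2$, Lemma~\ref{lem:reflect} gives
\[
\PA(g,R_j)=k_{a_{R_j}}(z)+o(1),\qquad \Err(g,R_j)\ge\nu_{a_{R_j}}(z)-o(1).
\]
The functions $p(z-t)$ and $(z-t/2)^2p(z-t)$ are integrable in $t$. By weak-$*$ convergence, the right sides tend to $k_a(z)$ and $\nu_a(z)$.

\section{Proof of Lemma \ref{lem:offer}}\label{app:offer}
Since $M\ge100\Delta$, we have $10\Delta\le K\le M/10$. Honest reports always lie in $I$. So $\by\in C$ holds exactly when all adversarial reports lie outside $I$, and this event is independent of the honest noises. Moreover,
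\begin{align}\label{eq:far}
\min_i|z_i|\ge2M-2K-\Delta\quad\Longrightarrow\quad\theta(\underline z)\ge1-\kappa,
\end{align}
because in that case $\by\in C$ whenever $|\bu|<M-2K-2\Delta$.

\subsection{Proof of Part (a)}
On $C$, the reports in $I$ are the honest ones, and their differences are the differences of the honest noises. We output the first of these reports minus $\E[\bn_1\mid\bn_2-\bn_1,\dots,\bn_\ell-\bn_1]$. The error depends only on the honest noises and has mean square $\rho$. By independence, the contribution of $C$ is $\rho\,\theta(\underline z)$.

Suppose that $\underline y\in B_w$. The honest reports lie in $I$ and within $2\Delta$ of each other. So they form one of the two groups in $J$ and $-J$, and $|u|\ge M-K-\Delta$. The nodes of the other group have $2M-2K-\Delta\le|z_i|\le2M+\Delta$, and the remaining adversarial nodes have $|z_i|>4M$. Thus \eqref{eq:far} applies. In addition, $\underline z$ determines which nodes form the other group. Given all the noises, the mean in \eqref{eq:B} is therefore $u$ plus a constant. This confines $u$ to an interval of length $2w$, so $\Pr(\by\in B_w\mid\underline z)\le w/M$. On $B_w$, we output $0$. The squared error is at most $M^2$, so the contribution of $B_w$ is at most $wM$.

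\subsection{Proof of Part (b)}
The adversary draws the following independent variables: $\bd$, uniform on $\{d:2M-K\le|d|\le2M-K/2\}$; $\bx$, uniform on $[10M,11M]$; and copies $\bn_1',\dots,\bn_\ell'$ of $\bn$. It uses the noises $\bd+\bn_1',\dots,\bd+\bn_\ell'$ for $\ell$ of its nodes, and $\bd/2+\bx$ for the other $f-\ell$, assigning these roles in a uniformly random order. This defines $g_M^\circ$. By \eqref{eq:far}, $\PA(g_M^\circ,C)\ge1-\kappa$.

\emph{The error on $C$.} Revealing more information to the DC cannot increase $\Err$. Reveal the role of each node, the variables $\bn_i'$, and the values $u'=u+d$ and $u''=u+d/2+x$. If the honest reports are $y_1,\dots,y_\ell$, the posterior density of $\bu$ at a point $s$ is proportional to
\[
\one\{|s|\le M\}\ p_{\bd}(u'-s)\ p_{\bx}\Big(u''-\frac{u'+s}{2}\Big)\prod_{i=1}^\ell p(y_i-s),
\]
where $p_{\bd}$ and $p_{\bx}$ are the densities of $\bd$ and $\bx$. The last product vanishes unless $|s-u|\le2\Delta$. Let $\mathcal G$ be the event that each of $\bu$, $\bd$, and $\bx$ is more than $2\Delta$ from the boundary of its support. Then $\Pr(\mathcal G)\to1$, and on $\mathcal G$ the first three factors are constant for $|s-u|\le2\Delta$. On $\mathcal G$, the posterior variance is thus $\Var(\bn_1\mid\bn_2-\bn_1,\dots,\bn_\ell-\bn_1)$. The event $\mathcal G\cap\{\by\in C\}$ is independent of the honest noises, so
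\[
\Err(g_M^\circ,C)\ge\rho\Pr(\mathcal G\cap\{\by\in C\})=\rho-o(1).
\]

\emph{The error on $B_w$.} The reports appear in a uniformly random order, so only their multiset carries information about $\bu$. Let $\bar n$ be the mean of the $2\ell$ numbers $n_i$ and $n_i'$. Consider the set $\Omega=\{|u+d/2+\bar n|<w\}$, where for the moment $u$ ranges over $\R$. On $\Omega$, we have $|u+d/2|<2\Delta$. Therefore $u$ and $u+d$ have opposite signs, and their absolute values lie in
\[
[M-K/2-2\Delta,\ M-K/4+2\Delta]\subseteq[M-K+\Delta,\ M].
\]
It follows that $\Omega$ lies within the support of the prior, that $\Pr(\Omega)=w/M$, and that $\underline y\in B_w$ on $\Omega$.

The involution
\[
(u,d,\underline n,\underline n',x)\mapsto(u+d,\,-d,\,\underline n',\,\underline n,\,x)
\]
maps $\Omega$ to itself, preserves the probability measure there, and leaves the multiset of reports unchanged. It moves $u$ by $d$. Averaging over the two points, as in Appendix~\ref{app:reflect}, gives
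\[
\Err(g_M^\circ,B_w)\ge\E\Big[\frac{\bd^2}{4}\one_\Omega\Big]\ge\Big(M-\frac K2\Big)^2\frac wM\ge(1-\kappa)wM.
\]

\end{document}
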